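\documentclass[a4paper,UKenglish,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb,amsmath,xspace}

\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}\xspace}
\newcommand{\TwoExpTime}{\textup{2\textsc{ExpTime}}\xspace}
\newcommand{\OS}{\textup{(OS)}\xspace}
\newcommand{\hearts}{\heartsuit}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\lO}{\mathcal{O}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\FL}{\mathbf{F}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\os}{\mathsf{os}}
\newcommand{\prev}{\mathop{\mathsf{prev}}\nolimits}
\newcommand{\mt}{\mathop{\mathsf{match}}\nolimits}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\upshape}
\spnewtheorem{algo}[theorem]{Algorithm}{\bfseries}{\upshape}

\begin{document}

\title{Satisfiability Checking for Coalgebraic $\mu$-Calculi with Converse:\\ Exponential Time and a Counting Dichotomy}
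\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hausmann and Schr\"oder have shown that a coalgebraic $\mu$-calculus is decidable in exponential time if its one-step satisfiability problem is. Their modalities only look forwards. We prove the same bound, under the same complexity hypothesis, for calculi with converse programs, where both directions may carry arbitrary coalgebraic modalities. We then determine what happens when converse is combined with nominals. Over finite models there is a dichotomy: satisfiability is undecidable if the modalities can force a unique successor of some kind, and is in \TwoExpTime otherwise. The doubly exponential bound is attained, so the one-step hypothesis alone no longer yields \ExpTime. It does yield \ExpTime for all logics whose modalities constrain the transition probabilities of their arguments. In particular, the probabilistic $\mu$-calculus with polynomial inequalities, past modalities and nominals is in \ExpTime, over both arbitrary and finite Markov chains.
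\end{abstract}

\section{Introduction}

Fixpoint logics describe the long-term behaviour of state-based systems. The coalgebraic $\mu$-calculus~\cite{CKP} treats such logics uniformly over relational, weighted, probabilistic and game-based systems. Hausmann and Schr\"oder~\cite{HS19} showed that its complexity is governed by a local question. If the \emph{one-step satisfiability problem}, which concerns only the successors of a single state, can be solved in exponential time, then the whole calculus is in \ExpTime. We call this hypothesis \OS. They later reduced the exponent in the running time to $\lO(nk\log n)$, for formulas of size~$n$ and alternation depth~$k$~\cite{HS21}, and lifted the restriction to guarded formulas~\cite{HS24}. All these results concern modalities that look forwards.

Over Kripke frames, backward modalities are well understood. The $\mu$-calculus with converse is in \ExpTime~\cite{Vardi}, also over finite models~\cite{Boj,BB}. Its satisfiability problem stays in \ExpTime when one adds either nominals~\cite{SV} or graded modalities~\cite{BLMV}, and becomes undecidable when one adds both~\cite{BP}. Without fixpoints, \ExpTime bounds are known for Presburger constraints with converse~\cite{LT} and for coalgebraic logics with nominals~\cite{KPS}. We know of no published satisfiability algorithm for coalgebraic $\mu$-calculi with converse. The method of~\cite{HS19} does not apply directly: the finite model property fails, and the unfolding of a fixpoint may run back and forth along an edge.

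We extend the theorem of~\cite{HS19} to converse, and then find the limits of this extension. Converse makes sense whenever the type functor has a \emph{support}, that is, a natural notion of the set of successors. We admit unguarded formulas, global modalities, and non-monotone modalities applied to closed formulas. Assuming \OS, our results are as follows.
\begin{enumerate}
\item Every coalgebraic $\mu$-calculus with converse is in \ExpTime. The exponent $\lO(nk\log n)$ is the same as without converse (Theorem~\ref{thm:main}).
\item With both converse and nominals, finite satisfiability is decidable if and only if the modalities cannot \emph{count}, that is, force a unique successor of some kind. In that case it is in \TwoExpTime (Theorem~\ref{thm:dichotomy}).
\item The bound \TwoExpTime is attained (Theorem~\ref{thm:sharp}). For logics that we call \emph{tame}, however, both satisfiability and finite satisfiability are in \ExpTime (Theorem~\ref{thm:main}). All probabilistic logics are tame (Lemma~\ref{lem:tame}).
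\end{enumerate}
Thus the ban on combining converse, nominals and arithmetic is specific to counting. With probabilities, even arbitrary polynomial inequalities are harmless.

Technically, we attach ordinals to the formulas true in a state, in the manner of Streett and Emerson's signatures~\cite{SE}, and record only their relative order along each edge. Such order types are familiar from constraint automata~\cite{DD,DQ}. Here they take the role of Vardi's annotations~\cite{Vardi}. Information about nominals is guessed in advance, as in~\cite{SV}. As in~\cite{HS19}, we solve the resulting game by a nested fixpoint computation that makes one-step queries. The main new step handles a named state, whose successors must include all states that look back to it.

Section~\ref{sec:logic} introduces the calculus and Section~\ref{sec:tracking} the tracking automata. Section~\ref{sec:alg} presents the algorithm, its analysis and its applications, and Section~\ref{sec:correct} proves it correct. Section~\ref{sec:limits} contains the lower bounds.

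\section{The Coalgebraic $\mu$-Calculus with Converse}\label{sec:logic}

A \emph{logic} $\Log=(T,\Lambda)$ consists of a functor $T\colon\mathbf{Set}\to\mathbf{Set}$ and a set~$\Lambda$ of modalities, closed under duals. An $r$-ary modality~$\hearts$ is interpreted by a \emph{predicate lifting}, that is, by maps $\sem{\hearts}_X\colon\Pow(X)^r\to\Pow(TX)$ that commute with preimages. Some argument places of~$\hearts$ are declared \emph{monotone}, the same ones as for its dual, and $\sem{\hearts}$ must be monotone in these. In~\cite{HS19} all places are monotone. The size of a formula includes the representations of its modalities.

\begin{defn}[One-step satisfiability~\cite{HS19}]
A \emph{one-step formula} over a finite set~$V$ of variables is a finite set~$\gamma$ of literals $\hearts(\alpha_1,\dots,\alpha_r)$ in which each variable occurs exactly once. A \emph{colouring} of a set~$X$ is a map $c\colon X\to\Pow(V)$. An element $t\in TX$ \emph{satisfies}~$\gamma$ under~$c$ if
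\[
t\in\sem{\hearts}_X\bigl(\{x\mid\alpha_1\in c(x)\},\dots,\{x\mid\alpha_r\in c(x)\}\bigr)
\]
for every literal $\hearts(\alpha_1,\dots,\alpha_r)\in\gamma$. Sets $U\subseteq\Pow(V)$ are coloured by inclusion. The \emph{one-step satisfiability problem} asks, given $\gamma$ and~$U$, whether some $t\in TU$ satisfies~$\gamma$. The logic \emph{satisfies \OS} if this can be decided in time $2^{\mathrm{poly}(|\gamma|)}$.
\end{defn}

\noindent Since $|U|\le2^{|\gamma|}$, this is the hypothesis of~\cite{HS19}. If $f\colon X\to Y$ preserves colours, then by naturality $t$ satisfies~$\gamma$ iff its \emph{push-forward} $Tf(t)$ does. Surjections have sections, so $\gamma$ is satisfiable over a coloured set~$X$ iff it is satisfiable over~$c[X]$.

\begin{defn}[Support]
A \emph{support} for~$\Log$ is a natural transformation $\rho\colon T\to\Pow$ such that every $t\in TX$ is a push-forward along the inclusion $\rho(t)\subseteq X$. We also require a modality $\Diamond\in\Lambda$ with $\sem{\Diamond}_X(A)=\{t\mid\rho(t)\cap A\neq\emptyset\}$, and write $\Box$ for its dual. An element $t\in TX$ is \emph{full} if $\rho(t)=X$.
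\end{defn}

\noindent By naturality, each~$t$ is the push-forward of a full element of $T(\rho(t))$, and push-forwards of full elements along surjections are full.

\begin{expl}\label{ex:logics}
\begin{enumerate}
\item The \emph{relational logic} has $T=\Pow$, $\rho=\mathrm{id}$ and $\Lambda=\{\Diamond,\Box\}$. It clearly satisfies \OS.
\item In \emph{Presburger logic}, $TX$ is the set of finite multisets over~$X$. The modalities are linear inequalities and congruences over the total multiplicities of their arguments, with integer coefficients in binary.
\item In a \emph{probabilistic logic}, $TX$ is the set of discrete probability distributions on~$X$, with real values. Each modality is given by some relation between the probabilities of its arguments. The main instance uses polynomial inequalities with rational coefficients.
\end{enumerate}
In the last two items, $\rho(t)$ consists of the elements of non-zero weight. Presburger logic and the logic of polynomial inequalities satisfy \OS; cf.~\cite{HS19,KPS}. Indeed, it suffices to try the subsets of~$U$ of polynomial size, by the theorems of Eisenbrand and Shmonin~\cite{ES} and Carath\'eodory, respectively. Each subset yields an existential sentence of polynomial size over the integers or the reals, decidable in polynomial space (for the reals, by~\cite{Canny}).
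\end{expl}

\begin{defn}[Syntax and semantics]
Fix a finite set~$\Pi$ of \emph{programs}, each with a logic $\Log_a=(T_a,\Lambda_a)$. Some programs are grouped into disjoint pairs $\{a,\bar a\}$, where $\bar{\bar a}=a$. These are called \emph{two-way}, and their logics must have supports. The others are \emph{one-way}. Formulas are given by
\[
\phi::=\bot\mid\top\mid p\mid\neg p\mid X\mid\phi\wedge\phi\mid\phi\vee\phi\mid\hearts_a(\phi,\dots,\phi)\mid\All\phi\mid\Ex\phi\mid\mu X.\,\phi\mid\nu X.\,\phi
\]
where $p$ is an atom and $\hearts\in\Lambda_a$. Arguments in non-monotone places must be closed. Some atoms are designated as \emph{nominals}.

A \emph{model} consists of a non-empty set~$C$ of states, maps $\xi_a\colon C\to T_aC$, and a valuation of the atoms in which each nominal holds in exactly one state. For two-way~$a$ we require
\begin{equation}\label{eq:conv}
y\in\rho(\xi_a(x))\iff x\in\rho(\xi_{\bar a}(y)).
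\end{equation}
A state~$x$ satisfies $\hearts_a(\phi_1,\dots,\phi_r)$ if $\xi_a(x)\in\sem{\hearts}_C(\sem{\phi_1},\dots,\sem{\phi_r})$. The \emph{global formulas} $\All\phi$ and $\Ex\phi$ say that $\phi$ holds in all states and in some state, respectively. The other clauses are standard. Negation of closed formulas is defined by duality.
\end{defn}

\noindent The setting of~\cite{HS19} is that of a single one-way program. If $\Log_{\bar a}$ is relational, then $\Diamond_{\bar a}$ and $\Box_{\bar a}$ are the usual past modalities. In general, both directions carry weights, and~\eqref{eq:conv} ties only their supports together. Corollary~\ref{cor:examples} shows that this also captures two semantics in which the weights are tied together.

\section{Rankings and Tracking Automata}\label{sec:tracking}

We fix a closed target formula~$\chi$ of size~$n$ and alternation depth at most $k\ge1$, and let $N$ be the set of its nominals. We put $m=|N|$ and $s=(m+1)nk$. We assume that $\chi$ has the form $\Ex\chi_0$, that no variable is bound twice, and that non-monotone places contain only atoms. For the last point, replace each such argument~$\psi$, innermost first, by a fresh atom~$p$ and add the conjunct $\All(p\leftrightarrow\psi)$. This increases the size only linearly.

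Let $\FL$ be the set of subformulas and atoms of~$\chi$. As usual, choose priorities $\Omega\colon\FL\to\{0,\dots,k\}$ that are odd on $\mu$-variables, even on $\nu$-variables and~$0$ elsewhere, with $\Omega(X)\ge\Omega(Y)$ whenever $X$ is free in the formula binding~$Y$.

The \emph{evaluation game} on a model is the parity game with positions $(x,\psi)\in C\times\FL$ of priority $\Omega(\psi)$. Eloise moves at $\vee$ and~$\Ex$, and Abelard at $\wedge$ and~$\All$. From $\mu X.\,\phi$, $\nu X.\,\phi$ and~$X$, play passes to the body~$\phi$. At $\hearts_a(\phi_1,\dots,\phi_r)$, Eloise picks sets $A_j$ with $\xi_a(x)\in\sem{\hearts}_C(A_1,\dots,A_r)$, where $A_j=\sem{\phi_j}$ in non-monotone places, and Abelard picks a position $(y,\phi_j)$ with $y\in A_j$. Constants, atoms and negated atoms end the play according to their truth. Eloise wins an infinite play if its highest recurring priority is even.

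Eloise wins $(x,\chi)$ iff $x\models\chi$, and she has one positional strategy that wins from all her winning positions~\cite{CKP,HS24}. This fact holds for arbitrary monotone operators on $\Pow(C)$~\cite{BKMP}, so it covers our syntax. We now express winning strategies by local conditions.

\begin{defn}[Profiles]
Put $Q=\FL\times\{o\le k\mid o\text{ odd}\}$. A \emph{profile} $\pi=(\tau,r)$ consists of a set $\tau\subseteq\FL$ and a map~$r$ from~$Q$ to the ordinals. We write $\psi\in\pi$ for $\psi\in\tau$. The \emph{global part} of~$\pi$ is the restriction of $\tau$ and~$r$ to global formulas.

For $\pi'=(\tau',r')$, we write $(\pi,\psi)\rhd(\pi',\phi)$ if $\phi\in\pi'$ and, unless $\phi$ is an atom,
\[
r(\psi,o)\ge r'(\phi,o)\quad\text{for all odd $o\ge\Omega(\psi)$, strictly if $o=\Omega(\psi)$.}
\]
A profile~$\pi$ is \emph{coherent} if it contains neither $\bot$ nor a pair $p,\neg p$, and each $\psi\in\pi$ satisfies $(\pi,\psi)\rhd(\pi,\phi)$ for
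\begin{itemize}
\item both conjuncts $\phi$, if $\psi$ is a conjunction;
\item some disjunct $\phi$, if $\psi$ is a disjunction;
\item the body $\phi$, if $\psi$ is a fixpoint formula, a variable, or $\All\phi$.
\end{itemize}
We say that $\pi$ \emph{witnesses} $\Ex\phi$ if $(\pi,\Ex\phi)\rhd(\pi,\phi)$.

The one-step formula $\gamma_a(\pi)$ has a literal $\hearts((\psi,1),\dots,(\psi,\ell))$ for each $\psi=\hearts_a(\phi_1,\dots,\phi_\ell)\in\pi$. The \emph{colour} $c_a(\pi,\pi')$ is the set of those variables $(\psi,j)$ for which $(\pi,\psi)\rhd(\pi',\phi_j)$.
\end{defn}

\begin{defn}[Rankings]
A \emph{ranking} of a model assigns coherent profiles~$\pi_x$ to its states. They must have a common global part that contains~$\chi$, and satisfy:
\begin{description}
\item[(R1)] an atom of~$\chi$ is in $\pi_x$ iff it holds in~$x$;
\item[(R2)] each $\Ex\phi$ in the global part is witnessed by some $\pi_y$;
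\item[(R3)] $\xi_a(x)$ satisfies $\gamma_a(\pi_x)$ under the colouring $y\mapsto c_a(\pi_x,\pi_y)$.
\end{description}
\end{defn}

\begin{lemma}[Truth]\label{lem:truth}
A model satisfies $\chi$ iff it has a ranking.
\end{lemma}
\begin{proof}
Given a ranking, Eloise can ensure that every move from $(x,\psi)$ to $(y,\phi)$ satisfies $(\pi_x,\psi)\rhd(\pi_y,\phi)$. At modalities she plays the sets from (R3), which by (R1) are correct in non-monotone places. At global formulas we use that the global parts agree. She wins all finite plays by coherence and (R1). If the highest recurring priority~$o$ of an infinite play were odd, then the ordinals with index~$o$ would eventually never increase, and would decrease infinitely often. So she wins.

Conversely, let $\chi$ hold. For global~$\psi$, the positions $(x,\psi)$ have the same moves for all~$x$, so we identify them. Fix a positional winning strategy, and let $\tau_x$ consist of the $\psi$ such that Eloise wins $(x,\psi)$. For odd~$o$ and winning positions $u,u'$, put $u\succ_o u'$ if some finite play following the strategy leads from $u$ to~$u'$, and its highest priority, not counting~$u'$, is~$o$. There is no infinite descending $\succ_o$-chain. Let $r_x(\psi,o)$ be the $\succ_o$-rank of $(x,\psi)$, or $0$ if that position is losing.

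Suppose that the strategy allows a move from $u$ to~$u'$ and that $\Omega(u)\le o$. Then $u'\succ_o u''$ implies $u\succ_o u''$, and $u\succ_o u'$ if $\Omega(u)=o$. Hence all such moves respect~$\rhd$. This gives coherence and (R2). It gives (R3) by monotonicity, and (R1) is clear. \qed
\end{proof}

\noindent The conditions on a ranking depend only on how its ordinals compare. This allows a finite abstraction.

\begin{defn}[Nodes and links]
A \emph{view} is a family $\sigma=(\sigma_h)_{h\in\{0\}\cup N}$ of coherent profiles, with a common global part containing~$\chi$, such that for $i\in N$ we have $i\in\sigma_i$, and $i\in\sigma_h$ implies $\sigma_h=\sigma_i$. Here $\sigma_0$ describes the current state and $\sigma_i$ the state named~$i$. The \emph{context} of~$\sigma$ consists of $(\sigma_i)_{i\in N}$ and the global part of~$\sigma_0$. The ordinals in a view are indexed by at most~$s$ \emph{registers}. Those of the context are \emph{shared}.

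The \emph{shape} of a view, a context or a pair of views retains the sets of formulas, and replaces the ordinals by the total preorder that they induce on their indices. A \emph{node} is the shape of a view. An \emph{$a$-link}~$e$ consists of the program~$a$ and the shape of a pair $(\sigma,\sigma')$ of views with the same context. Its \emph{source} and \emph{target} are the shapes of $\sigma$ and~$\sigma'$, and its colour is $c(e)=c_a(\sigma_0,\sigma'_0)$. If $a$ is two-way, then the \emph{reverse}~$\bar e$ is the $\bar a$-link given by $(\sigma',\sigma)$.

For the node~$v$ of~$\sigma$ we put $\gamma_a(v)=\gamma_a(\sigma_0)$. We say that $v$ contains or witnesses a formula if $\sigma_0$ does, and that $v$ is \emph{named} if it contains a nominal.
\end{defn}

\noindent There are $2^{\lO(s\log s)}$ nodes and links. Once the shape of the context is fixed, each $i\in N$ is contained in exactly one node.

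A \emph{path} is a sequence $e_0e_1\dots$ of links with matching ends. A \emph{descending thread} on it is a sequence of registers $q_j,q_{j+1},\dots$, starting at any point~$j$, such that $e_h$ places register~$q_h$ of its source at or above register $q_{h+1}$ of its target. \emph{Ascending threads} are defined dually. A thread is \emph{bad} if infinitely many of its steps are strict.

Our algorithm has a \emph{general mode} and a \emph{finite mode}, for the two satisfiability problems. In general mode, a path is \emph{good} if it has no bad descending thread. In finite mode, it must also have no bad ascending thread.

The \emph{tracking automaton} guesses a bad thread of a forbidden kind. It is a B\"uchi automaton with $\lO(s)$ states. Determinizing it~\cite{Piterman} and complementing the result, we obtain a deterministic parity automaton~$\mathsf B$ that accepts a path iff it is good. It has $2^{\lO(s\log s)}$ states and $\lO(s)$ priorities, and can be constructed in time $2^{\lO(s\log s)}$.

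\section{Satisfiability Checking with Converse}\label{sec:alg}

A named state cannot be duplicated, so by~\eqref{eq:conv} it has to accept every state that looks back to it. The following notions describe when this is possible.

\begin{defn}[Splitting, counting, tameness]
Let $\Log$ have a support. A set $U\subseteq\Pow(V)$ is a \emph{carrier} of a one-step formula~$\gamma$ if some full $t\in TU$ satisfies~$\gamma$.
\begin{enumerate}
\item $\Log$ \emph{splits} if for every~$\gamma$ and every countable coloured set~$X$ such that $c[X]$ is a carrier of~$\gamma$, some full $t\in TX$ satisfies~$\gamma$. It \emph{splits finitely} if this holds for finite~$X$. It \emph{counts} if it does not split finitely.
\item A \emph{cover} of~$\gamma$ is a list of pairs $(U^-,U^+)$ such that $U$ is a carrier of~$\gamma$ iff $U^-\subseteq U\subseteq U^+$ for some pair in the list.
\item $\Log$ is \emph{tame} if it splits and covers can be computed in time $2^{\mathrm{poly}(|\gamma|)}$.
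\end{enumerate}
\end{defn}

\noindent For instance, Presburger logic counts, as it can say that there is just one successor. Whether $U$ is a carrier is a one-step query: add to each $u\in U$ a fresh variable~$\alpha_u$, and add the literals $\Diamond\alpha_u$ to~$\gamma$. So under \OS, the trivial cover by pairs $(U,U)$ can always be computed in doubly exponential time.

\begin{lemma}\label{lem:tame}
The relational logic is tame, and so is every probabilistic logic that satisfies \OS.
\end{lemma}
\begin{proof}
The relational logic splits by taking $t=X$. A set~$U$ is a carrier iff all its elements contain all variables under~$\Box$, and each variable under~$\Diamond$ is in some element. So let $U^-$ range over the carriers with at most $|V|$ elements, and let $U^+$ consist of all sets containing the variables under~$\Box$.

A probabilistic logic splits because the mass of a colour can be divided into positive portions over any non-empty countable set. To find a cover, identify $\Pow(V)$ with $\{0,1\}^V\subseteq\mathbb R^V$. Whether a distribution satisfies~$\gamma$ depends only on its barycentre, whose coordinates are the probabilities of the variables. The barycentres of full distributions on~$U$ form the relative interior of the convex hull of~$U$. We list the pairs
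\[
\bigl(U^-,\ \{0,1\}^V\cap\operatorname{aff}U^-\bigr),\qquad\text{$U^-$ a carrier with $|U^-|\le2|V|+1$,}
\]
where $\operatorname{aff}$ denotes the affine hull. This takes $2^{\lO(|V|^2)}$ one-step queries of polynomial size. Adding points of $\operatorname{aff}U^-$ to~$U^-$ can only enlarge the relative interior of the convex hull, so all sets in the listed intervals are carriers.

Conversely, let $U$ be a carrier, witnessed by the barycentre~$\beta$. By Steinitz's theorem~\cite{DGK}, an interior point of the convex hull of a subset of~$\mathbb R^d$, $d\ge1$, is interior to the convex hull of at most $2d$ of its points. Applied within $\operatorname{aff}U$, this gives a carrier $U^-\subseteq U$ of the required size with $\operatorname{aff}U^-=\operatorname{aff}U$. (If $|U|=1$, take $U^-=U$.) So $U$ lies in a listed interval. \qed
\end{proof}

\begin{defn}[Satisfiability game]
A \emph{guess} consists of a context shape, which all nodes considered are then required to have, and of a pair $(U^-_{v,a},U^+_{v,a})$ from a fixed cover of $\gamma_a(v)$, for each named node~$v$ and each two-way program~$a$.

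The \emph{satisfiability game} of a guess proceeds in rounds. In each round there is a current node~$v$ and, except in the first, an incoming link with target~$v$. If the incoming link has a reverse, we call that reverse the \emph{return link}. Eloise picks, for each program~$a$, a set~$Y_a$ of $a$-links with source~$v$, subject to the following conditions.
\begin{description}
\item[(G1)] If $a$ is one-way, then some $t\in T_aY_a$ satisfies $\gamma_a(v)$.
\item[(G2)] If $a$ is two-way and $v$ is unnamed, then some full $t\in T_aY_a$ satisfies $\gamma_a(v)$. If the return link is an $a$-link, then it belongs to~$Y_a$.
\item[(G3)] If $a$ is two-way and $v$ is named, then $U^-_{v,a}\subseteq c[Y_a]\subseteq U^+_{v,a}$.
\item[(G4)] If $a$ is two-way and $e\in Y_a$ has a named target~$w$, then $c(\bar e)\in U^+_{w,\bar a}$.
\end{description}
Abelard then picks a link in $\bigcup_aY_a$ other than the return link. If its target is named, Eloise wins. Otherwise, the next round starts at that target. A player who cannot move loses, and Eloise wins an infinite play iff its path is good.

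The guess is \emph{successful} if Eloise wins from every named node and, for each $\Ex\phi$ in the global part, from some node that witnesses $\Ex\phi$.
\end{defn}

\begin{algo}\label{alg}
Enumerate all guesses, and solve the satisfiability game of each. Accept iff some guess is successful.
\end{algo}

\noindent Let $\os(\ell)\ge1$ bound the time needed for one-step queries with $|\gamma|\le\ell$ in any of the logics~$\Log_a$.

\begin{lemma}\label{lem:time}
Success of a guess can be decided in time $2^{\lO(s\log s)}\cdot\os(\lO(n))$.
\end{lemma}
\begin{proof}
Running $\mathsf B$ alongside turns the game into a parity game. By a \emph{position} we mean, from now on, a triple of the current node, the incoming link (if any) and a state of~$\mathsf B$. There are $M=2^{\lO(s\log s)}$ positions, with priorities up to $\ell=\lO(s)$. By the usual fixpoint characterization of parity games, Eloise's winning region is
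\[
\eta_\ell Z_\ell.\cdots\eta_0Z_0.\ f(Z_0,\dots,Z_\ell),
\]
where $\eta_j$ is $\nu$ for even~$j$ and $\mu$ for odd~$j$. Here $f(Z_0,\dots,Z_\ell)$ is the set of positions where she has a move consisting of \emph{available} links. A link is available if it is the return link, or has a named target, or leads to a position that has some priority~$j$ and lies in~$Z_j$.

We evaluate $f$ at a position without enumerating moves, one program at a time. Let $Y$ be the set of available $a$-links from~$v$ that respect (G4). A subset of~$Y$ satisfies (G1) iff $\gamma_a(v)$ is satisfiable over~$Y$, which is one query. A subset satisfies (G3) iff $U^-_{v,a}\subseteq c[Y]$.

For (G2), if the return link is an $a$-link, check that it is in~$Y$, add a fresh variable~$\alpha$ to its colour only, and add $\Diamond\alpha$ to $\gamma_a(v)$. Then ask whether the formula is satisfiable over~$Y$. If $t$ is a solution, then $Y_a=\rho(t)$ satisfies (G2). Conversely, a witness for (G2) pushes forward to a solution.

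So one evaluation of~$f$ takes time $2^{\lO(s\log s)}\cdot\os(\lO(n))$. A nested fixpoint of depth $\ell+1$ over an $M$-element set can be computed with a number of evaluations, and further time, polynomial in $M$ and~$2^\ell$~\cite{HS21}. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Let all logics $\Log_a$ satisfy \OS.
\begin{enumerate}
\item Satisfiability of formulas without nominals is in \ExpTime. It is decidable in time $2^{\lO(nk\log n)}\cdot\os(\lO(n))$.
\item If the logics of the two-way programs are tame, then satisfiability and finite satisfiability of arbitrary formulas are in \ExpTime.
\item If the logics of the two-way programs split, then satisfiability is in \TwoExpTime. If they split finitely, then finite satisfiability is in \TwoExpTime.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case Algorithm~\ref{alg} is correct by Theorem~\ref{thm:correct} below. By Lemma~\ref{lem:time}, it remains to enumerate the guesses. There are $2^{\lO(s\log s)}$ context shapes. Without nominals nothing else is guessed, and $s=nk\le n^2$. Otherwise, at most $m|\Pi|$ pairs are guessed. The covers are computed in exponential time in case~2, and in doubly exponential time in case~3. \qed
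\end{proof}

\noindent For the applications, recall that an \emph{invariant measure} of a Markov chain~$P$ on a countable set~$C$ is a map $w\colon C\to(0,\infty)$, not necessarily summable, with $\sum_xw(x)P(x,y)=w(y)$. The \emph{time reversal} of~$P$ is then the chain $\bar P(y,x)=w(x)P(x,y)/w(y)$.

\begin{corollary}\label{cor:examples}
The following problems are in \ExpTime.
\begin{enumerate}
\item Satisfiability and finite satisfiability for the probabilistic $\mu$-calculus with polynomial inequalities, past modalities and nominals.
\item Satisfiability for the nominal-free probabilistic $\mu$-calculus with polynomial inequalities in both directions, over Markov chains with an invariant measure, where backward probabilities are given by time reversal.
\item Satisfiability for the nominal-free Presburger $\mu$-calculus with constraints in both directions, over Kripke frames with finite in- and out-degrees.
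\end{enumerate}
\end{corollary}
\begin{proof}
Item~1 follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:tame}. The structures in items 2 and~3 satisfy~\eqref{eq:conv}, so it suffices to convert a model in our sense into such a structure.

For item~2, the model built in Lemma~\ref{lem:existence} below is a countable forest. Each edge corresponds to exactly one ordered pair $(x,y)$ with $\xi_a(x)(y)>0$. Starting from the roots, define $w$ by $w(x)\,\xi_a(x)(y)=w(y)\,\xi_{\bar a}(y)(x)$. Summing over~$x$ shows that $w$ is invariant, and $\xi_{\bar a}$ is the time reversal of~$\xi_a$.

For item~3, grow a tree from each state, with vertices labelled by states. Give a vertex labelled~$x$ exactly $\xi_a(x)(y)$ many $a$-neighbours labelled~$y$, for all $a$ and~$y$, counting its parent where appropriate. This is possible by~\eqref{eq:conv}. The labelling is a surjective coalgebra morphism, so a ranking pulls back along it. \qed
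\end{proof}

\section{Soundness and Completeness}\label{sec:correct}

\begin{theorem}[Soundness and completeness]\label{thm:correct}
\begin{enumerate}
\item Suppose that $\chi$ has no nominals, or that the logics of all two-way programs split. Then $\chi$ is satisfiable iff some guess is successful in general mode.
\item Suppose that the logics of all two-way programs split finitely. Then $\chi$ is finitely satisfiable iff some guess is successful in finite mode.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:modeltogame} turns a model into a successful guess. Conversely, Lemmas~\ref{lem:realization} and~\ref{lem:existence} turn a successful guess into a model with a ranking, which satisfies~$\chi$ by Lemma~\ref{lem:truth}. \qed
\end{proof}

\begin{lemma}\label{lem:modeltogame}
If $\chi$ has a model, then some guess is successful in general mode. If it has a finite model, then some guess is successful in finite mode.
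\end{lemma}
\begin{proof}
Take a ranking. Each state~$x$ has a view, formed by $\pi_x$ and the profiles of the named states. These views share a context, whose shape we guess. Let $v(x)$ be the node of~$x$, and $e(x,a,y)$ the $a$-link given by the views of $x$ and~$y$. Put
\[
Y_a(x)=\{e(x,a,y)\mid y\in S\},
\]
where $S=\rho(\xi_a(x))$ if $a$ is two-way, and $S=C$ otherwise. Regard $\xi_a(x)$ as an element of $T_aS$, full in the two-way case, and push it forward to $Y_a(x)$. By (R3), the result satisfies $\gamma_a(v(x))$, and it is full in the two-way case. So for two-way~$a$, the set $c[Y_a(x)]$ is a carrier of $\gamma_a(v(x))$. Each named node is $v(x)$ for exactly one state~$x$, and we guess a pair whose interval contains this carrier.

Eloise keeps track of a state~$x$ whose node is the current one, and plays the sets $Y_a(x)$. When Abelard picks a link~$e$, she passes to some $y\in S$ with $e=e(x,a,y)$. For two-way~$a$ and $y\in S$, condition~\eqref{eq:conv} shows that the reverse of $e(x,a,y)$ is in $Y_{\bar a}(y)$. This gives (G4) and the second part of (G2). The other conditions hold by construction.

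A bad descending thread would give an infinite descending sequence of ordinals. A bad ascending thread would give infinitely many different ordinals, which is impossible in a finite model. So Eloise wins from every node $v(x)$, and the guess is successful by (R2). \qed
\end{proof}

\noindent Now fix a successful guess and a positional winning strategy. As \emph{start nodes}, take the named nodes and one winning witness for each $\Ex\phi$ in the global part. There is at least one start node, as $\chi=\Ex\chi_0$. For each start node, form the tree of all finite plays from it that follow the strategy. This gives a countable forest whose vertices carry nodes and whose edges carry links. Vertices with named nodes are roots or leaves.

\begin{lemma}[Realization]\label{lem:realization}
One can assign views $\sigma^z$ with a common context to the vertices~$z$ of the forest, so that each vertex and each edge has the shape that it carries. In finite mode, finitely many views suffice.
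\end{lemma}
\begin{proof}
Add a common parent~$*$ of all roots, which has only the shared registers. On the edge from~$*$ to a root, put each of them level with its namesake. Now each edge of the tree carries a total preorder on the registers of its two ends, extending the preorders of these ends.

Consider the pairs $(z,q)$ of a vertex and one of its registers. Draw an \emph{arc} from $(z,q)$ to $(z',q')$ if $z$ and $z'$ are equal or adjacent and $q\ge q'$ in the respective preorder. Call the arc \emph{strict} if $q>q'$. We first show:
\begin{description}
\item[(S)] A walk between pairs over equal or adjacent vertices can be replaced by one arc, which is strict if the walk contains a strict arc.
\end{description}
If the three vertices under two consecutive arcs are not pairwise distinct, then they lie on one edge, and we merge the arcs by transitivity. When no merge is possible and at least two arcs are left, the walk never pauses or backtracks. In a tree, its ends then have distance at least~$2$. This proves (S). In particular, no cycle contains a strict arc.

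\emph{No walk has infinitely many strict arcs.} Otherwise, take such a walk. By (S), it visits each pair, and hence each vertex, only finitely often. Let $z_0$ be the visited vertex of least depth. After its last visit to~$z_h$, the walk moves to a child $z_{h+1}$ and stays in the subtree of $z_{h+1}$. By (S), the registers at these last visits form a bad descending thread along the branch $z_0z_1\dots$. This contradicts the fact that the strategy is winning.

Hence reachability by a walk containing a strict arc is well-founded. Assign to each pair its rank. Ranks do not increase along arcs, and decrease along strict arcs. As the preorders are total, the ranks reproduce them exactly. Combined with the sets of formulas in the nodes, they form the required views. The contexts agree because shared registers are level on every edge.

\emph{In finite mode, the number of strict arcs on a walk is bounded.} This bounds the ranks by a natural number, and so finishes the proof. Let $M$ be the number of positions. A descending or ascending thread along a branch has at most $B=Ms+1$ strict steps. Otherwise two strict steps start from the same position and register, and repeating the part between them gives a losing play that follows the strategy.

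Let $W_0$ be a finite walk. Removing cycles loses no strict arcs, so we may assume that $W_0$ visits each vertex at most~$s$ times. Put $z_0=*$. Suppose that $W_h$ lies in the subtree of~$z_h$ and has $L_h>2s$ strict arcs. Deleting the pairs over~$z_h$ removes at most $2s$ arcs and leaves at most $s+1$ pieces. Let $W_{h+1}$ be a piece with the most strict arcs. It lies in the subtree of a child $z_{h+1}$, and
\begin{equation}\label{eq:pieces}
L_h+2\le(s+1)(L_{h+1}+2).
\end{equation}
As $W_0$ is finite, this process ends with some $L_H\le2s$.

The first pair of~$W_h$ is either the first pair of~$W_0$, or it lies over~$z_h$. From the first~$h$ at which it differs from the first pair of~$W_0$, these pairs form a descending thread along $z_hz_{h+1}\dots$, by (S). A step of this thread is strict whenever the part cut off at the front contains a strict arc. So strict arcs are cut off at the front for at most $B+1$ values of~$h$. Symmetrically, the last pairs form an ascending thread, and the same bound holds at the back. Thus $L_{h+1}<L_h$ for at most $2B+2$ values of~$h$. By~\eqref{eq:pieces}, we obtain $L_0+2\le(s+1)^{2B+2}(2s+2)$. \qed
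\end{proof}

\begin{lemma}[Existence]\label{lem:existence}
Under the assumptions of Theorem~\ref{thm:correct}, some quotient of the forest carries a model with a ranking. In finite mode, this model is finite.
\end{lemma}
\begin{proof}
Take views as in Lemma~\ref{lem:realization}, and give each vertex~$z$ the profile~$\sigma^z_0$. Identify all vertices that carry the same named node. They have the same profile, since the context is common. In finite mode, also identify unnamed vertices that have the same profile and the same position.

Let $C$ be the set of classes, and $\pi_x$ the profile of the class~$x$. In finite mode, $C$ is finite. Define the valuation by (R1). Then each nominal of~$\chi$ holds in exactly one class, and (R2) holds by the choice of start nodes.

Call $z'$ an \emph{$a$-neighbour} of~$z$ if $z'$ is a child of~$z$ along an $a$-link, or if $a$ is two-way and $z$ is a child of~$z'$ along an $\bar a$-link. Let $z$ be unnamed or a root, and let $Y_a(z)$ be Eloise's choice at~$z$. Then the $a$-neighbours of~$z$ correspond bijectively to the links in $Y_a(z)$, with the parent corresponding to the return link. Passing to classes gives a map $g_z\colon Y_a(z)\to C$. By Lemma~\ref{lem:realization}, it preserves colours, where $y\in C$ has colour $c_a(\sigma_0^z,\pi_y)$.

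For one-way~$a$, choose a member~$z$ of~$x$, taking the root if $x$ is named. Define $\xi_a(x)$ by pushing the element from (G1) forward along~$g_z$. This satisfies (R3).

For two-way~$a$, let $S_a(x)$ be the set of classes of $a$-neighbours of members of~$x$. Then $y\in S_a(x)$ iff $x\in S_{\bar a}(y)$. So it suffices to find $\xi_a(x)$ that has support $S_a(x)$ and satisfies $\gamma_a(\pi_x)$. There are three cases.
\begin{itemize}
\item The class $x=\{z\}$ is unnamed, in general mode. Push the full element from (G2) forward along~$g_z$. Its support is the image of~$g_z$, which is $S_a(x)$.
\item The class $x$ is unnamed, in finite mode. All its members have the same position, and hence the same set~$Y_a$. So the colours of $S_a(x)$ form the set $c[Y_a]$, which is a carrier by (G2).
\item The class $x$ carries the named node~$v$. The root in~$x$ contributes a set of colours between $U^-_{v,a}$ and $U^+_{v,a}$, by (G3). Every other member is a leaf, whose only possible neighbour is its parent. By (G4), it contributes at most a colour in $U^+_{v,a}$. So the colours of $S_a(x)$ again form a carrier.
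\end{itemize}
In the last two cases, splitting, or finite splitting in finite mode, gives a full element of $T_a(S_a(x))$ that satisfies $\gamma_a(\pi_x)$. We push it forward to~$C$. In general mode without nominals only the first case occurs, so no splitting is needed, and $C$ is the forest itself. \qed
\end{proof}

\section{The Counting Dichotomy}\label{sec:limits}

Let $\Log$ be a logic with support. Its \emph{full enrichment} is the calculus with nominals and four two-way programs: $a$ and~$b$ with logic~$\Log$, and $\bar a$ and~$\bar b$ with the relational logic. The next theorem generalizes the undecidability result of Bonatti and Peron~\cite{BP} for deterministic programs, and shows that over finite models counting is the only obstacle.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\Log$ have a support and satisfy \OS. If $\Log$ does not count, then finite satisfiability in its full enrichment is in \TwoExpTime. If $\Log$ counts, then both satisfiability and finite satisfiability are undecidable, already with one nominal.
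\end{theorem}
\begin{proof}
The first claim is part of Theorem~\ref{thm:main}. So suppose that $\Log$ counts.

\emph{Forcing a unique successor.} Choose $\gamma$ and a smallest finite coloured set~$D'$ for which finite splitting fails. Its colouring is not injective, since a full element could otherwise be transported from the carrier. So there are distinct $d_0,d_1\in D'$ of the same colour. By minimality, some full $t_0\in TD$ satisfies~$\gamma$, where $D=D'\setminus\{d_1\}$.

Take atoms $p_d$ for $d\in D$, required to partition the states, and write $p=p_{d_0}$. Let $\delta_a$ be the conjunction of the formulas $\Diamond_ap_d$ for $d\in D$ and the literals of~$\gamma$ for the program~$a$, with each variable~$\alpha$ replaced by $\bigvee\{p_d\mid\alpha\in c(d)\}$. Define $\delta_b$ likewise.

A state~$x$ satisfying $\delta_a$ has exactly one $p$-state in $\rho(\xi_a(x))$. Indeed, suppose that there were two. Map one of them to~$d_1$, and every other state to the index of its atom. The push-forward of $\xi_a(x)$ is then a full element of $TD'$ satisfying~$\gamma$, contrary to the choice of~$D'$.

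\emph{The reduction.} Take an instance $(u_h,v_h)_{1\le h\le r}$ of Post's correspondence problem, with non-empty words. A \emph{marked word} is a non-empty word with two factorizations, one into blocks~$u_h$ and one into blocks~$v_h$. The first letter of each block carries the index~$h$ as a \emph{$u$-mark} or a \emph{$v$-mark}, respectively. Marked words form a regular language. The instance is solvable iff in some marked word the sequences of $u$-marks and $v$-marks agree.

We use a nominal~$i$, an atom $\mathit{end}$, and atoms for letters, marks and the states of an automaton for the marked words. Let $\mathit{um}$ say that there is a $u$-mark, and put
\begin{align*}
\prev\phi&=\Diamond_{\bar a}(p\wedge\neg\mathit{end}\wedge\phi), &
\prev^*\phi&=\mu Y.\,\phi\vee\prev Y,\\
\mt\phi&=\mathit{um}\wedge\Diamond_b(p\wedge\phi), &
\mt^-\phi&=\Diamond_{\bar b}(p\wedge\mathit{um}\wedge\phi).
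\end{align*}
Our formula is the conjunction of the following requirements.
\begin{enumerate}
\item The $p_d$ partition the states, and $\Ex(i\wedge p)\wedge\Ex(p\wedge\mathit{end})\wedge\All(p\to\delta_a\wedge\delta_b\wedge\prev^*i)$ holds.
\end{enumerate}
Then $a$ and $b$ induce functions $f$ and~$g$ on the $p$-states. Every $p$-state is reached from the state~$x_0$ named~$i$ by iterating~$f$, with no earlier state satisfying $\mathit{end}$. So the $p$-states form a finite chain $x_0<\dots<x_\ell$ with $x_{j+1}=f(x_j)$, in which only $x_\ell$ satisfies $\mathit{end}$. On this chain, $\prev$ steps to the predecessor.
\begin{enumerate}\setcounter{enumi}{1}
\item The chain carries a word and an accepting run of the automaton on it. This is a local condition on $x_0$, on $x_\ell$ and on consecutive states.
\item Each $p$-state with $u$-mark~$h$ satisfies $\mt(\text{$v$-mark }h)$, and each $p$-state with a $v$-mark satisfies $\mt^-\top$.
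\item No $p$-state satisfies $\nu X.\,\prev\prev^*\mt\prev^*\mt^-X$.
\end{enumerate}
Requirement~3 says that $g$ maps the $u$-marked states onto the $v$-marked states and preserves indices. Requirement~4 holds iff $g$ is strictly increasing on the $u$-marked states. For if $x'<x$ are $u$-marked and $g(x')\ge g(x)$, then the cycle through $x,x',g(x'),g(x),x$ shows that $x$ satisfies the fixpoint. If $g$ is strictly increasing, then each unfolding leads to a strictly earlier state, so no $p$-state satisfies it. Hence every model yields a solution.

Conversely, given a solution, take the positions of its marked word as the $p$-states. Add each $d\in D\setminus\{d_0\}$ as a state satisfying~$p_d$. For a $p$-state~$y$, let $t_y$ be the push-forward of~$t_0$ along the map that sends $d_0$ to~$y$ and fixes the rest of~$D$. Put $\xi_a(x)=t_y$ for the position~$y$ following~$x$, and $\xi_b(x)=t_y$ for the position~$y$ matched with~$x$, using $y=x_0$ where there is none. Define $\xi_{\bar a}$ and $\xi_{\bar b}$ by~\eqref{eq:conv}. This is a finite model of the formula. \qed
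\end{proof}

\noindent One might hope that \OS gives \ExpTime for the full enrichment of every logic that does not count. This fails in two ways. The next theorem shows that in Theorem~\ref{thm:main}, tameness cannot be weakened to splitting, and splitting cannot be weakened to finite splitting.

\begin{theorem}\label{thm:sharp}
There are logics with support that satisfy \OS and have, respectively, the following properties.
\begin{enumerate}
\item The logic splits, and both satisfiability and finite satisfiability in its full enrichment are \TwoExpTime-complete.
\item The logic splits finitely, and satisfiability in its full enrichment is undecidable.
\end{enumerate}
\end{theorem}
\begin{proof}
1. By padding, there is a \TwoExpTime-complete language $H\subseteq\{0,1\}^*$ that is decidable in time $\lO(2^{2^{|w|}})$. Call a pair $(w,g)$ with $g\colon S\to\{0,1\}^{|w|}$ \emph{legal on~$S$} if $w\in H$ or $g$ is not surjective. Let $TX$ consist of the pairs $(S,\mathcal N)$ where $S\subseteq X$ and $\mathcal N$ is a set of pairs legal on~$S$. Put
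\[
Tf(S,\mathcal N)=\bigl(f[S],\{(w,g)\mid(w,g\circ f|_S)\in\mathcal N\}\bigr),\qquad\rho(S,\mathcal N)=S.
\]
Besides $\Diamond$ and~$\Box$, take non-monotone $|w|$-ary modalities~$\hearts^w$ and their duals. The modality $\hearts^w$ holds of $A_1,\dots,A_{|w|}$ if $(w,g)\in\mathcal N$, where $g$ is the tuple of the characteristic functions of the~$A_j$ on~$S$. This logic splits: for a surjection $c\colon X\to U$, the element $(U,\mathcal N)$ is the push-forward of the full element $(X,\{(w,g\circ c)\mid(w,g)\in\mathcal N\})$.

To check \OS, note that each $\hearts^w$-literal demands a pair, and each dual literal forbids one. So $\gamma$ is satisfiable over~$U$ iff some $S\subseteq U$ satisfies the $\Diamond$- and $\Box$-literals, and makes the demanded pairs legal and distinct from the forbidden ones. This remains true when $S$ shrinks, as long as we keep a witness for each $\Diamond$-literal and each required distinction. So we need only try sets with $|S|\le|\gamma|^2$. Then $g$ can be surjective only if $2^{|w|}\le|\gamma|^2$, in which case membership of~$w$ in~$H$ is decided in time $\lO(2^{|\gamma|^2})$.

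For hardness, let $r=|w|$ and read atoms $p_1,\dots,p_r$ as a binary number. Let $\mathit{inc}$ be a formula of polynomial size saying that all $b$-successors carry the next number modulo~$2^r$. Consider
\[
\Ex\bigl(i\wedge\hearts^w_a(p_1,\dots,p_r)\bigr)\wedge\All\bigl(\Diamond_{\bar a}i\wedge\Diamond_b\top\wedge\mathit{inc}\bigr).
\]
In any model all $2^r$ numbers occur, and all states are $a$-successors of the state named~$i$. So a pair $(w,g)$ with surjective~$g$ is legal, whence $w\in H$. If $w\in H$, then a $b$-cycle of length~$2^r$ gives a finite model. The upper bounds follow from Theorem~\ref{thm:main}.

2. Let $H\subseteq\{0,1\}^*$ be undecidable. Let $TX$ consist of the pairs $(w,S)$ with $w\in\{0,1\}^*$ and $S\subseteq X$, where $S$ is finite unless $w\in H$. Put $Tf(w,S)=(w,f[S])$ and $\rho(w,S)=S$. Besides $\Diamond$ and~$\Box$, take nullary modalities $\mathit{tag}^w$ that test the first component, and their duals. On finite sets, $H$ plays no role, so the logic satisfies \OS and splits finitely. Consider
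\[
\Ex(i\wedge\mathit{tag}^w_a)\wedge\All\bigl(\Diamond_{\bar a}i\wedge\Diamond_b\top\wedge\mu X.\,\Box_{\bar b}X\bigr).
\]
In any model, $b$ is serial and acyclic, so there are infinitely many states. All are $a$-successors of the state named~$i$, so $w\in H$. If $w\in H$, then the natural numbers, with $b$ as the successor relation, give a model. \qed
\end{proof}

\section{Conclusion}

Exponential-time one-step satisfiability implies exponential-time satisfiability for coalgebraic $\mu$-calculi with converse, with the same exponent as in the one-way case. For tame logics, including all probabilistic logics that satisfy the one-step hypothesis, the \ExpTime bound survives the addition of nominals and the restriction to finite models. For general logics with both converse and nominals, counting marks the exact boundary of decidability over finite models, and \TwoExpTime is the optimal generic bound on the decidable side.

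Over arbitrary models, Theorem~\ref{thm:sharp} rules out the same dichotomy for logics that split finitely but do not split. We leave open whether it holds for those among them in which all supports are finite. The basic case is the relational $\mu$-calculus with converse and nominals over finitely branching models.

\end{document}
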